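\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\n}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Some rigidity theorems for quasiisometries of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every simply connected nilpotent Lie group $N$ has a characteristic subgroup $K$ of step at most two with the following property: each biLipschitz map obtained by flowing along Lipschitz vector fields induces an automorphism of $N/K$, up to a polylogarithmic error. For the model filiform groups we prove this for all quasiisometries, with bounded error. We also answer two questions of Xie by examples.
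\end{abstract}

{\small {\bf Mathematics Subject Classification (2020).} 20F65, 22E25, 53C17, 35H10.}

\section{Introduction}

We prove rigidity theorems for quasiisometries of simply connected nilpotent Lie groups. Xie \cite{X1} found shears along the center of every such group that are infinitely far from all affine maps. He asked how far this flexibility goes, and which coset foliations a quasiisometry has to respect. We show that, for maps generated by flows, the flexibility is confined to a normal subgroup of step at most two.

By Pansu's work \cite{P}, a quasiisometry induces biLipschitz maps of asymptotic cones, and these are differentiable almost everywhere. Much is known about such maps of Carnot groups, see \cite{X2}, \cite{LX}, \cite{KMX1}, \cite{KMX2}. However, the cone sees a quasiisometry only up to sublinear errors, and it sees only the graded part of the Lie bracket. The averaging methods of \cite{Sh}, \cite{Sa}, \cite{AY} see more of the bracket, but what they produce is a map on cohomology. Our estimates use the full bracket and hold at every point. Next we describe them.

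Let $N$ be a simply connected nilpotent Lie group with Lie algebra $\n$ and a left invariant Riemannian metric $d$. Write $|p|=d(0,p)$. Using left translations, we view a vector field as a map $\xi:N\to\n$. Its bracket with a left invariant field $Y\in\n$ is
$$D_Y\xi=Y\xi+[Y,\xi].$$
We call $\xi$ a \emph{Lipschitz field} if it is $C^1$ and $D\xi$ is bounded. Flows of such fields are biLipschitz. They include all left translations, the identity component of the automorphism group and, up to bounded distance, the shears of \cite{X1}.

In Section \ref{sK} we define a characteristic subgroup $K$ of $N$ in terms of the bracket alone, and prove that
$$[K,[K,K]]=\{0\}.$$
Let $\pi:N\to N/K$ be the projection. Our main result (Theorem \ref{flows}) says that if $F$ is obtained by flowing along time dependent Lipschitz fields, then there is an automorphism $\alpha$ of $N/K$ with
$$d\big(\pi(F(p)),\alpha(\pi(p))\big)\le C\log^m(3+|p|)\quad\text{for all }p\in N.$$
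Here $m$ depends only on $N$. There is no assumption on $N$ or on its cone, and $K\ne N$ as soon as $N$ has step at least three. Step two cannot be improved, because of the Heisenberg group. The subgroup $K$ can be smaller than the corresponding subgroup of the cone, so the theorem detects rigidity that disappears in the limit.

For the model filiform groups we can treat all quasiisometries. In these groups $K$ is the abelian normal subgroup of codimension one. We show that every quasiisometry induces a linear map of $N/K=\R$ up to \emph{bounded} error (Theorem \ref{filiform}). This is a unipotent counterpart of the height respecting theorems of \cite{FM} and \cite{EFW}.

In the other direction we give two examples. The first is a biLipschitz map of the Engel group that sends the center to a curve infinitely far from all cosets of the commutator subgroup. So the second question in \cite[Section 4]{X1} has a negative answer, and the lower central series is not the structure that quasiisometries preserve. The second is a biLipschitz map of the Heisenberg group, for the Carnot metric, that sends a vertical line to a curve at infinite Hausdorff distance from all vertical lines. The existence of such a map was left open in \cite[Section 3]{X1}.

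The proofs rest on one estimate for homogeneous hypoelliptic operators, which we derive from the theorems of Helffer--Nourrigat \cite{HN} and Folland \cite{F}. One case of it is a quantitative form of the Mautner phenomenon \cite{M}. The use of flows to construct maps goes back to Kor\'anyi and Reimann \cite{KR}. Elements of rank at most one were identified as the source of nonrigidity in Carnot groups by Ottazzi and Warhurst \cite{OW}.

We stress what is not proved. Outside the model filiform groups, our theorem covers only maps generated by flows, and we do not know whether it holds for all quasiisometries. We also do not settle the conjecture that quasiisometric simply connected nilpotent Lie groups are isomorphic. A proof of that conjecture is announced in \cite{D}; nothing below depends on it.

\section{The subgroup $K$}\label{sK}

In this section we define $K$ and bound its step. Throughout, we identify $N$ with $\n$ by the exponential map, and $s$ denotes the step of $N$.

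Call a linear subspace $\mathfrak m\subset\n$ \emph{admissible} if it has the following property. Whenever $z\in\n^*$, $r\ge0$ and $T,X_1,\dots,X_r\in\n$ satisfy
\begin{equation}\label{hyp}
z([k,T])=\sum_{i=1}^r z([[k,X_i],X_i])\quad\text{for all }k\in\mathfrak m,
\end{equation}
we have
\begin{equation}\label{concl}
z([k,[Y,T]])=0\quad\text{and}\quad z([[k,X_i],X_j])=0
\end{equation}
for all $k\in\mathfrak m$, $Y\in\n$ and $1\le i,j\le r$.

A sum of admissible subspaces is admissible. Hence there is a largest one, which we denote by $\fk$. It is invariant under all automorphisms, so it is invariant under all derivations and is an ideal. Set $K=\exp\fk$.

\begin{theorem}\label{twostep}
$[\fk,[\fk,\fk]]=0$.
\end{theorem}

\begin{proof}
Fix $z\in\n^*$. The case $r=0$ of the definition says that
$$\mathfrak r=\{T\in\n: z([\fk,T])=0\}$$
is an ideal of $\n$.

Let $X\in\fk$. The linear map $\n\to\fk^*$, $T\mapsto z([\,\cdot\,,T])$, has as its image the annihilator of
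$$\fk_0=\{k\in\fk: z([k,\n])=0\}.$$
If $k\in\fk_0$, then $k\in\mathfrak r$, so $[k,X]\in\mathfrak r$. Since $X\in\fk$, this gives $z([[k,X],X])=0$. Therefore the functional $k\mapsto z([[k,X],X])$ on $\fk$ equals $z([\,\cdot\,,T])$ for some $T\in\n$. By the case $r=1$ of the definition, it vanishes.

As $z$ is arbitrary, $[[k,X],X]=0$ for all $k,X\in\fk$. So the trilinear map $[[k,X],X']$ is alternating on $\fk$. The three terms of the Jacobi identity are then equal, and hence zero.
\end{proof}

\section{A hypoelliptic estimate}

In this section we prove the analytic lemma used in both of our theorems. Derivatives are always taken along left invariant fields. Set $\ell(p)=\log(3+|p|)$.

Let $\cS$ be the space of smooth functions $u$ on $N$ for which there is an $m$ such that $u$ and each of its derivatives is $O(\ell^m)$. Let $\cE$ be the sum of $\cS$ and the space of polynomials. Both spaces are closed under differentiation. A polynomial that is $O(\ell^m)$ is constant.

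Fix a basis $Y_1,\dots,Y_n$ of $\n$, elements $T,X_1,\dots,X_r\in\n$ and an integer $b\ge1$. Give the letters $Y_j$, $X_i$, $T$ the weights $1$, $b$, $2b$. A \emph{word} is a product of these letters, viewed as a differential operator. Its weight is the sum of the weights of its letters. Put
$$\cR=T-\sum_i X_i^2+(-1)^b\sum_j Y_j^{2b}.$$

\begin{lemma}\label{key}
Let $h$ be a smooth function on $N$ such that $h$ and each of its derivatives has polynomial growth.

\noindent(1) If $\cR h\in\cE$, then $Ph\in\cE$ for every word $P$ of weight at least $2b$.

\noindent(2) For every word $P$ of weight greater than $2b$ there are constants $l$ and $C$, independent of $h$, with the following property. If each derivative of $\cR h$ is bounded, and those of order $0,\dots,l$ are bounded by $\eps$, then $Ph$ is within $C\eps$ of a polynomial.
\end{lemma}

\begin{proof}
Let $\tilde N$ be the free nilpotent group of step $s$ whose Lie algebra is generated by the letters, and let $\rho:\tilde N\to N$ be the natural surjection. The weights define dilations of $\tilde N$. Its homogeneous dimension $Q$ is greater than $2b$, and $\cR$ is homogeneous of degree $2b$. On $\tilde N$ we let $|\cdot|$ denote a homogeneous norm. This changes $\ell$ only by a bounded factor.

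Let $v$ be a smooth vector in a unitary representation of $\tilde N$ with $\cR v=0$. Then
$$0=\operatorname{Re}\langle\cR v,v\rangle=\sum_i\|X_iv\|^2+\sum_j\|Y_j^bv\|^2.$$
Since $Y_j$ is skew symmetric, $Y_j^bv=0$ implies $Y_jv=0$. It follows that $Tv=0$ too, so $v$ is invariant. Thus $\cR$ is injective on the smooth vectors of every nontrivial irreducible unitary representation. By the theorem of Helffer and Nourrigat \cite{HN}, this implies that $\cR$ is hypoelliptic. The same holds for its transpose. By \cite[Section 2]{F}, there is then a distribution $\Gamma$, smooth away from $0$ and homogeneous of degree $2b-Q$, such that
\begin{equation}\label{fund}
u=(\cR u)*\Gamma\quad\text{for all }u\in C_c^\infty(\tilde N).
\end{equation}
If $P$ is a word of weight $\omega$, then $P\Gamma$ is homogeneous of degree $2b-\omega-Q$.

Now let $u=h\circ\rho$, and write $\cR u=w+\Pi$ with $w\in\cS$ and $\Pi$ a polynomial. Say the derivatives of $w$ are $O(\ell^m)$. In case (2) we take $\Pi=0$ and $m=0$. We define a function $v_P$ for each word $P$ of weight $\omega\ge2b$.

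If $\omega>2b$, set $v_P=w*P\Gamma$. The kernel is the sum of a compactly supported distribution and a function that is $O((1+|q|)^{-Q-1})$. Hence $v_P=O(\ell^m)$. In case (2) we get $|v_P|\le C\eps$.

If $\omega=2b$, choose $\chi\in C_c^\infty(\tilde N)$ equal to $1$ near $0$, and set
$$v_P(p)=\int w(q)\big[P\Gamma(q^{-1}p)-(1-\chi(q))P\Gamma(q^{-1})\big]\,dq,$$
in the sense of distributions near $q=p$. When $|q|$ exceeds a large multiple of $1+|p|$, the bracket is $O(|p|\,|q|^{-Q-1})$. The remaining region contributes $O(\ell(p)^{m+1})$. So $v_P=O(\ell^{m+1})$.

In both cases $P'v_P=v_{P'P}$ for every nonempty word $P'$. Therefore $v_P\in\cS$.

Apply (\ref{fund}) to $\chi_Ru$, where $\chi_R$ is $\chi$ dilated by $R$. The function $\cR(\chi_Ru)-\chi_R\cR u$ is supported where $|q|$ is comparable to $R$, and it is $O(R^g)$ for some $g$. If $\omega$ is large enough, we may let $R\to\infty$ and obtain
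$$Pu=w*P\Gamma+\Pi*P\Gamma.$$
The last term is a polynomial, since $\Pi(pq^{-1})$ is a polynomial in $p$ and $q$. Now let $P$ be any word of weight at least $2b$. We have shown that $P'(Pu-v_P)$ is a polynomial for all words $P'$ of some fixed large length. So $Pu-v_P$ is annihilated by all sufficiently long words, and is itself a polynomial $\Pi_P$.

It remains to return to $N$. The function $Pu=(Ph)\circ\rho$ is constant on the cosets of $\ker\rho$. On each coset $\Pi_P$ is therefore a polynomial of polylogarithmic growth, hence constant. Thus $\Pi_P$ and $v_P$ both descend to $N$. Composing with a linear section of $\rho$, we see that they give a polynomial and an element of $\cS$. This proves (1) and (2).
\end{proof}

\section{Lipschitz vector fields and their flows}

In this section we first describe the Lipschitz fields modulo $\fk$, and then integrate them.

Let $\xi$ be a Lipschitz field, and let $\gamma$ be a path from $0$ to $g$, with velocity $\dot\gamma\in\n$. Then
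\begin{equation}\label{transport}
\Ad(g)\xi(pg)-\xi(p)=\int\Ad(\gamma(t))\,(D_{\dot\gamma(t)}\xi)(p\gamma(t))\,dt.
\end{equation}
It follows that $\xi$ has polynomial growth, and that the Lipschitz fields form a Banach space with norm $\|\xi\|_{\rm Lip}=\|\xi(0)\|+\|D\xi\|_\infty$.

If $F_t$ is the flow of $\xi_t$, then its differential $A_t$, written in left invariant frames, satisfies
\begin{equation}\label{var}
\dot A_t(p)=(D\xi_t)(F_t(p))\,A_t(p).
\end{equation}
So a bound on $D\xi_t$ gives a bound on the biLipschitz constant of $F_t$. For an autonomous Lipschitz field, (\ref{var}) shows that the speed along an orbit grows at most exponentially. Hence the flow is complete.

For a derivation $\delta$ of $\n/\fk$, let $\zeta_\delta$ be the vector field on $N/K$ that generates the automorphisms $e^{t\delta}$. It is polynomial and linear in $\delta$. It vanishes at $0$, and $D\zeta_\delta=\delta$ by (\ref{var}). We write $\bar\xi$ for $\xi$ modulo $\fk$.

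\begin{theorem}\label{fields}
There are constants $m$ and $C$ with the following property. For every Lipschitz field $\xi$ on $N$ there is a unique derivation $\delta$ of $\n/\fk$ such that
$$\|\bar\xi(p)-\zeta_\delta(\pi(p))\|\le C\|\xi\|_{\rm Lip}\,\ell(p)^m\quad\text{for all }p\in N.$$
Moreover $\|\delta\|\le C\|\xi\|_{\rm Lip}$.
\end{theorem}

\begin{proof}
Call a smooth Lipschitz field \emph{tame} if each derivative of $D\xi$ is bounded. Given a Lipschitz field $\xi$ and a test function $\chi$ of integral $1$, put
$$\tilde\xi(p)=\int\chi(g)\Ad(g)\xi(pg)\,dg.$$
By (\ref{transport}), $\tilde\xi-\xi$ is bounded. Also
$$D_Y\tilde\xi(p)=\int\chi(g)\Ad(g)(D_{\Ad(g^{-1})Y}\xi)(pg)\,dg,$$
so $\tilde\xi$ is tame. Thus it suffices to consider tame fields until the last step.

The functionals $z\in\n^*$ such that $z(\xi)\in\cE$ for all tame $\xi$ form a linear space. It is the annihilator of a subspace $\ff\subset\n$.

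\medskip
\noindent{\bf Claim.} $\ff$ is admissible, and so $\ff\subset\fk$.

\medskip
Write $\equiv$ for equality modulo $\cE$. If $\xi$ is tame, then
\begin{equation}\label{module}
Y\,z(\xi)\equiv z([\xi,Y])\quad\text{for all }Y\in\n,\ z\in\n^*.
\end{equation}
Suppose (\ref{hyp}) holds for $\mathfrak m=\ff$, and let $h=z(\xi)$. By (\ref{module}) and the definition of $\ff$, we have $(T-\sum X_i^2)h\equiv0$. Take $b=s$. Since $(\ad Y_j)^s=0$, (\ref{module}) also gives $Y_j^{2b}h\equiv0$. Hence $\cR h\in\cE$. By Lemma \ref{key} (1) and (\ref{module}),
$$z([\xi,[Y_j,T]])\equiv[Y_j,T]h\equiv0,\qquad z([[\xi,X_i],X_j])\equiv X_iX_jh\equiv0.$$
This holds for all tame $\xi$. So the functionals in (\ref{concl}) vanish on $\ff$, and the claim follows.

Let $\xi$ be tame. By the claim, $\bar\xi=\Pi+\beta$, where $\Pi$ is a polynomial map with $\Pi(0)=0$ and the components of $\beta$ lie in $\cS$. The polynomial $D_Y\Pi=D_Y\bar\xi-D_Y\beta$ has polylogarithmic growth, so it is a constant $\delta(Y)$. The identity $[D_Y,D_{Y'}]=D_{[Y,Y']}$ shows that $\delta:\n\to\n/\fk$ is a derivation.

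We show that $\delta(\fk)=0$. The same identity, applied to $\xi$, says that the bounded functions $\eta(Y)=D_Y\xi$ satisfy
$$Y\eta(Y')-Y'\eta(Y)+[Y,\eta(Y')]-[Y',\eta(Y)]=\eta([Y,Y']).$$
Average against $\max(0,1-|p|/R)$, normalized to have integral $1$. Since Haar measure is doubling, the derivatives of this weight have $L^1$ norm $O(1/R)$. So along a sequence $R\to\infty$ the averages of $\eta$ converge to a derivation $\delta'$ of $\n$, and $\delta'(\fk)\subset\fk$. For $Y\in\fk$ we have $\overline{\eta(Y)}=\delta(Y)+Y\beta$, and the averages of $Y\beta$ tend to $0$. Hence $\delta(Y)=0$.

Thus $\delta$ descends to $\n/\fk$. The map $\Pi-\zeta_\delta\circ\pi$ is annihilated by $D$ and vanishes at $0$, so it is zero. This proves the estimate with constants that depend on $\xi$. The derivation is unique, because $\zeta_\delta$ is a nonconstant polynomial for $\delta\ne0$.

Finally, consider for each integer $m\ge1$ the set of Lipschitz fields $\xi$ that admit a $\delta$ with $\|\delta\|\le m$ and $\|\bar\xi-\zeta_\delta\circ\pi\|\le m\ell^m$. These sets are closed, convex and symmetric, and they cover our Banach space. By Baire's theorem one of them is a neighborhood of $0$. This gives uniform constants.
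\end{proof}

A \emph{Lipschitz isotopy} is the flow $F_t$, $0\le t\le1$, $F_0=\mathrm{id}$, of Lipschitz fields $\xi_t$ such that $\xi_t(p)$ and $D\xi_t(p)$ are continuous in $(t,p)$ and $\sup_t\|\xi_t\|_{\rm Lip}<\infty$.

\begin{theorem}\label{flows}
Let $m$ be as in Theorem \ref{fields}. Let $F$ be a finite composition of automorphisms and time one maps of Lipschitz isotopies. Then there are an automorphism $\alpha$ of $N/K$ and a constant $C$ such that
$$d\big(\pi(F(p)),\alpha(\pi(p))\big)\le C\,\ell(p)^m\quad\text{for all }p\in N.$$
\end{theorem}

\begin{proof}
The conclusion holds for automorphisms, since $K$ is characteristic. It passes to compositions, since all the maps involved are biLipschitz. So let $F=F_1$ for a Lipschitz isotopy $F_t$.

Let $\delta_t$ be the derivation attached to $\xi_t$. It depends continuously on $t$. Indeed, if $t_j\to t$, then the $\delta_{t_j}$ are bounded, and by uniqueness each limit point is $\delta_t$. Define automorphisms $\alpha_t$ by $\dot\alpha_t=\delta_t\alpha_t$ and $\alpha_0=\mathrm{id}$. The curve $y(t)=\alpha_t^{-1}(\pi(F_t(p)))$ has velocity
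$$\alpha_t^{-1}\big(\bar\xi_t(F_t(p))-\zeta_{\delta_t}(\pi(F_t(p)))\big).$$
The maps $F_t$ are uniformly biLipschitz and $F_t(0)$ stays bounded, so $\ell(F_t(p))\le C\ell(p)$. By Theorem \ref{fields}, the speed of $y$ is at most $C\ell(p)^m$. As $y(0)=\pi(p)$, the theorem follows with $\alpha=\alpha_1$.
\end{proof}

We next show that in many cases no smaller ideal will do.

\begin{lemma}\label{rankone}
If $\ad k$ has rank at most one, then $\ff$ contains the ideal generated by $k$.
\end{lemma}

\begin{proof}
The centralizer of $k$ contains an ideal of codimension one, say $\ker\nu$. Choose $X$ with $\nu(X)=1$ and put $k_j=(\ad X)^jk$. The $k_j$ centralize $\ker\nu$, so they span the ideal generated by $k$. Note that $k_s=0$. Choose $\varphi:\R\to\R$ with $\varphi^{(s)}(t)=(1+t^2)^{1/4}$, and set
$$\xi(p)=\sum_{j=0}^{s-1}(-1)^j\varphi^{(s-j)}(\nu(p))\,k_j.$$
Then $D_Y\xi=\nu(Y)\varphi^{(s+1)}(\nu(p))\,k$, so $\xi$ is tame. The coefficient of $k_j$ grows like $t^{j+1/2}$. Hence $z(\xi)$ is a polynomial up to a polylogarithmic error only if $z(k_j)=0$ for all $j$.
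\end{proof}

For the Heisenberg group the lemma gives $\ff=\n$, so Theorem \ref{twostep} is sharp.

Suppose next that the center of $N$ is one dimensional and that $z([\cdot,\cdot])$ is nondegenerate modulo the center, for some $z$. These are the groups with one dimensional center that have square integrable representations \cite{MW}. For any $X_1,X_2$, equation (\ref{hyp}) has a solution $T$. So (\ref{concl}) shows that $[\fk,\n]$ is central. Conversely, elements of the second center have rank at most one. Thus $\ff=\fk$ is the second center, whatever the step of $N$.

An example is the five dimensional algebra with brackets
$$[X,Y_1]=Y_2,\qquad [X,Y_2]=[T,Y_1]=Y_3.$$
Here $\fk$ is spanned by $T,Y_2,Y_3$. In the asymptotic cone the bracket $[T,Y_1]$ disappears and $Y_1$ has rank one. So the direction $Y_1$ is flexible in the cone but rigid in the group.

\section{Model filiform groups}

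In this section $N$ is the model filiform group of step $s\ge3$. Its Lie algebra has an orthonormal basis $X,Y_1,\dots,Y_s$, and the nonzero brackets are $[X,Y_j]=Y_{j+1}$ for $j<s$. Let $\fa$ be the span of the $Y_j$. Since $Y_1$ has rank one, Lemma \ref{rankone} and Theorem \ref{twostep} give $\fk=\fa$.

Let $J=\ad X|_\fa$. We write $(a,x)$ for $\exp(a)\exp(xX)$, so that
$$(a,x)(c,t)=(a+e^{xJ}c,\,x+t).$$
We also regard $x$ as a function on $N$.

\begin{theorem}\label{filiform}
For every quasiisometry $f:N\to N$ there is a number $\lambda\neq0$ such that $x\circ f-\lambda x$ is bounded.
\end{theorem}

Consequently $f$ is at finite distance from a map of the form
$$p=(a,x)\mapsto(e^{\lambda xJ}B(p),\lambda x).$$
Such a map is large scale Lipschitz exactly when $e^{\lambda tJ}B(pq)-B(p)$ is bounded for $p\in N$ and $q=(c,t)$ in the unit ball. This is a linear condition on $B$.

We need two lemmas. Let $\Lambda_\lambda Y_j=\lambda^{j-1}Y_j$, and let $\alpha_{\lambda,\mu}$ be the automorphism $(a,x)\mapsto(\mu\Lambda_\lambda a,\lambda x)$. The Carnot dilations are the $\alpha_{R,R}$. Say that $\phi:N\to N$ is \emph{$(L,\eps)$-flat} if for every $p$ there are $\lambda,\mu$ with absolute values in $[1/L,L]$ such that
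$$d\big(\phi(p)^{-1}\phi(pq),\alpha_{\lambda,\mu}(q)\big)\le\eps\quad\text{whenever }|q|\le1/\eps.$$

\begin{lemma}\label{flat}
Let $\mathcal F$ be a family of quasiisometries of $N$ with uniform constants. There is an $L$ with the following property. For every $\eps>0$ there is a $\kappa>0$ such that, for all large $R$ and $\sigma=\alpha_{1,\kappa}\alpha_{R,R}^{-1}$, all the maps $\sigma\phi\sigma^{-1}$, $\phi\in\mathcal F$, are $(L,\eps)$-flat.
\end{lemma}

\begin{proof}
Xie \cite{X2} proved that every quasiconformal map of $N$, for the Carnot metric, is a finite composition of left translations, graded automorphisms and certain shears of the form $(a,x)\mapsto(a+\psi(x),x)$. So a biLipschitz map for the Carnot metric that fixes $0$ has the form
\begin{equation}\label{cone}
(a,x)\mapsto(\mu\Lambda_\lambda a+\psi(x),\lambda x).
\end{equation}

The Carnot metric is quasiisometric to $d$. Consider the maps
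$$q\mapsto\alpha_{R,R}^{-1}\big(\phi(p)^{-1}\phi(p\,\alpha_{R,R}(q))\big),\qquad \phi\in\mathcal F,\ p\in N.$$
By the Arzel\`a--Ascoli theorem, any sequence of them with $R\to\infty$ subconverges, uniformly on compact sets, to a map (\ref{cone}) with a controlled biLipschitz constant. These limits lie in a compact family. So $|\lambda|$ and $|\mu|$ lie in a fixed interval $[1/L,L]$, and the functions $\psi$ are uniformly bounded on compact sets. Conjugation by $\alpha_{1,\kappa}$ replaces $\psi$ by $\kappa\psi$. It now suffices to choose first $\kappa$ small and then $R$ large.
\end{proof}

From now on, constants depend only on $s$ and $L$ (and on the order of a derivative, if one is involved), and $\eps$ is small. We write $\osc$ for supremum minus infimum over $N$.

\begin{lemma}\label{gap}
Let $\phi$ be a Borel $(L,\eps)$-flat map, and let $u=x\circ\phi-x$. If $\tau=\osc u\le1$, then $\tau\le C(\eps+\tau^2)$.
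\end{lemma}

\begin{proof}
After composing $\phi$ with a left translation, we may assume $|u|\le\tau$. Taking $q=(0,1/\eps)$ in the definition of flatness gives $|\lambda-1|\le C\eps$ at every point. Write $\mu(p)$ for the second parameter at $p$, and write
$$\phi(p)=\big(e^{xJ}B(p),\,x+u(p)\big),\qquad p=(a,x).$$
For $q=(c,t)$, the $\fa$-coordinate of $\phi(p)^{-1}\phi(pq)$ is $e^{-u(p)J}(e^{tJ}B(pq)-B(p))$. So for $q$ in a fixed ball,
\begin{equation}\label{B}
e^{tJ}B(pq)=B(p)+W(p)c+O(\eps),\qquad W(p)=\mu(p)e^{u(p)J}.
\end{equation}
In particular $B$ has polynomial growth.

Let $\chi(c,t)$ be a test function of integral $1$ that is even in $c$, and set
$$\tilde B(p)=\int\chi(q)e^{tJ}B(pq)\,dq.$$
For $q_0=(c_0,t_0)$ near $0$, a change of variables and (\ref{B}) give
\begin{align*}
\tilde B(pq_0)&=e^{-t_0J}\int\chi(q_0^{-1}q)e^{tJ}B(pq)\,dq\\
&=e^{-t_0J}\big(B(p)+W(p)c_0\big)+E_p(q_0),
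\end{align*}
where $E_p$ and each of its derivatives is $O(\eps)$.

Let $h$ be the $Y_s$-component of $\tilde B$. We differentiate the last formula in $q_0$. The main term is annihilated by $X^s$. Since $W(p)$ commutes with $J$, its $Y_j$-derivative is the constant $W(p)Y_j$. Hence
$$Y_{s-2}h=\tfrac12\mu u^2+O(\eps),\qquad Y_{s-1}h=\mu u+O(\eps),\qquad Y_sh=\mu+O(\eps).$$
Moreover $X^sh$, each derivative of $X^sh$, and each derivative of positive order of $Y_jh$ is $O(\eps)$.

Apply Lemma \ref{key} (2) with the basis $X,Y_1,\dots,Y_s$, and with $T=Y_{s-2}$, $r=0$, $b=s$. The function $\cR h$ and each of its derivatives is $O(\eps+\tau^2)$. The operators $Y_{s-1}=[X,T]$ and $Y_s=[X,[X,T]]$ are combinations of words of weight greater than $2b$. So $Y_{s-1}h$ and $Y_sh$ are within $C(\eps+\tau^2)$ of polynomials. These polynomials are bounded, hence constant. Thus $\mu u$ and $\mu$ have oscillation at most $C(\eps+\tau^2)$. Since $|\mu|\ge1/L$, the same is true of $u$.
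\end{proof}

\begin{proof}[Proof of Theorem \ref{filiform}]
Let $f'$ be a quasi-inverse of $f$. We may assume that both maps are Borel. For $g\in N$ let $\phi_g(q)=f(gf'(q))$. The maps $f$ and $\phi_g$ are quasiisometries with uniform constants. The conclusion is not affected by conjugating $f$ by an automorphism $\sigma$ as in Lemma \ref{flat}. So we may assume that $f$ and all $\phi_g$ are $(L,\eps)$-flat, and that $ff'$ and $f'f$ are within $\eps$ of the identity. Here $L$ is fixed and $\eps$ is as small as we please.

Put $\theta=x\circ f$, and let $o(g)$ be the oscillation of $p\mapsto\theta(gp)-\theta(p)$. Then $o(gg')\le o(g)+o(g')$. By flatness,
\begin{equation}\label{cont}
|\theta(pq)-\theta(p)|\le C\eps\quad\text{for }|q|\le\eps.
\end{equation}
Taking $p=f'(q)$, we see that $o(g)$ and $\osc(x\circ\phi_g-x)$ differ by at most $C\eps$. So Lemma \ref{gap} provides $\tau_0>0$ and $C_1$, independent of $\eps$, such that
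\begin{equation}\label{dich}
o(g)\le\tau_0\quad\Longrightarrow\quad o(g)\le C_1\eps.
\end{equation}

Let $N=N_1\supset N_2\supset\cdots$ be the lower central series. We prove by descending induction on $j$ that $o(g)\le C_1\eps$ for all $g\in N_j$. This is trivial for $j=s+1$. Assume it for $j+1\ge2$, and put $\psi=\theta-\theta(0)$.

For $n\in N_{j+1}$ we have $|\psi(n^i)-i\psi(n)|\le iC_1\eps$. Also $|n^i|=O(\sqrt i)$ as $i\to\infty$, and $\theta$ is large scale Lipschitz. Hence $|\psi(n)|\le C_1\eps$, and therefore
$$|\theta(np)-\theta(p)|\le2C_1\eps\quad\text{for all }n\in N_{j+1},\ p\in N.$$
Now let $g\in N_j$ with $|g|\le\eps$. For each $p$ we can write $gp=npg$ with $n\in N_{j+1}$. Together with (\ref{cont}), this gives $o(g)\le C_2\eps$. Such elements generate $N_j$. If $(C_1+C_2)\eps\le\tau_0$, then subadditivity, (\ref{dich}) and induction on word length give $o(g)\le C_1\eps$ on all of $N_j$.

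The case $j=1$ says that $|\psi(gp)-\psi(g)-\psi(p)|\le C_1\eps$ for all $g,p$. Since $N$ is amenable as an abstract group, $\psi$ is at finite distance from a homomorphism $\bar\psi:N\to\R$. It is locally bounded, hence continuous. Finally, $\bar\psi$ is the $x$-coordinate of any limit of $\alpha_{R,R}^{-1}\circ f\circ\alpha_{R,R}$ as $R\to\infty$. By (\ref{cone}), $\bar\psi=\lambda x$ with $\lambda\ne0$.
\end{proof}

\section{Other examples}

In this section we use flows to build the two examples mentioned in the introduction.

Xie asked in \cite[Section 4]{X1} whether quasiisometries coarsely permute the cosets of each term of the lower central series, provided the asymptotic cone has no Heisenberg factor. The Engel group is the model filiform group of step $3$. It is its own asymptotic cone and has no such factor.

\begin{theorem}\label{engel}
The Engel group has a biLipschitz diffeomorphism, for the Riemannian metric, that sends the center to the curve
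$$\{(1+t^2)^{1/10}Y_1+tY_3: t\in\R\}.$$
This curve is not contained in a bounded neighborhood of any coset of $N_2$ or $N_3$.
\end{theorem}

\begin{proof}
We keep the coordinates of the previous section and write $a=\sum a_jY_j$. Let $\rho=(1+a_3^2)^{1/10}$, so that $\rho\ge1$ and $|\rho'|\le\rho^{-4}$. Choose $\chi\in C_c^\infty(\R)$ with $\chi(t)=t^2/2$ near $0$. Set
$$h=\rho^3\chi(x/\rho),\qquad \xi=(X^2h)Y_1-(Xh)Y_2+hY_3.$$
Here $X=\partial_x$, and $D_X\xi=(X^3h)Y_1=\chi'''(x/\rho)Y_1$ is bounded.

On functions of $a_3$ and $x$, the field $Y_j$ acts as $\frac{x^{3-j}}{(3-j)!}\partial_{a_3}$. On the support of $h$ we have $x=O(\rho)$ and $\partial_{a_3}X^ih=O(\rho^{-2})$ for $i=0,1,2$. So $D_{Y_j}\xi=Y_j\xi$ is bounded as well, and $\xi$ is a Lipschitz field.

Along the subgroup $\{x=0\}$ we have $\xi=\rho(a_3)Y_1$. Hence the time one map sends $tY_3$ to $\rho(t)Y_1+tY_3$. The projection of this curve to $N/N_2$ is unbounded.
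\end{proof}

\begin{theorem}\label{vertical}
The $3$-dimensional Heisenberg group has a biLipschitz map, for the Carnot metric, that sends a vertical line to a curve at infinite Hausdorff distance from every vertical line.
\end{theorem}

\begin{proof}
We use a contact flow as in \cite{KR}. Let $[X,Y]=Z$, let $y$ be the $Y$-coordinate, and let $\rho$ be a homogeneous norm that is smooth away from $0$. On $N\setminus\{0\}$ put
$$h=y\rho,\qquad\xi=(Yh)X-(Xh)Y+hZ.$$
This field is invariant under dilations. The quotient of $N\setminus\{0\}$ by one nontrivial dilation is compact, so the flow $F_t$ is complete. It commutes with the dilations, and it extends continuously by $F_t(0)=0$.

The vectors $D_X\xi$ and $D_Y\xi$ are horizontal. Their coefficients are second horizontal derivatives of $h$, which are homogeneous of degree $0$ and hence bounded. By (\ref{var}), $F_t$ preserves horizontal curves and changes their lengths by a bounded factor. So $F_t$ is biLipschitz for the Carnot metric.

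At $p=\exp Z$ we have $Yh=\rho(p)\ne0$. For small $t\neq0$, the point $F_t(p)$ is therefore not in the center. The image of the center contains all dilates of $F_t(p)$, so its projection to the plane is unbounded.
\end{proof}

\section{Open questions}

We close with some questions suggested by these results. The main one is whether the flows can be dispensed with.

\begin{question}
Does the conclusion of Theorem \ref{flows} hold for every quasiisometry of every simply connected nilpotent Lie group?
\end{question}

Theorem \ref{filiform} gives a positive answer for the model filiform groups. Its proof uses that $K$ is abelian, that the maps of the cone are known, and that part (2) of Lemma \ref{key} loses no logarithm.

The ideal $\fk$ is only an upper bound for the subspace $\ff$ of flexible directions. For groups of step two, $\fk=\n$ and our theorem says nothing.

\begin{question}
Is there an algebraic description of $\ff$ for every nilpotent Lie algebra?
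\end{question}

Each use of Lemma \ref{key} (1) may cost one logarithm.

\begin{question}
Can one always take $m=1$ in Theorems \ref{fields} and \ref{flows}?
\end{question}

\begin{thebibliography}{KMX2}

\bibitem[AY]{AY} G. Antonelli, R. Young, \emph{Ergodic maps and the cohomology of nilpotent Lie groups}, arXiv:2405.18598.

\bibitem[D]{D} K. Das, \emph{Integrable measure equivalence and Gromov's conjecture on nilpotent groups}, arXiv:2611.12009.

\bibitem[EFW]{EFW} A. Eskin, D. Fisher, K. Whyte, \emph{Coarse differentiation of quasi-isometries II: rigidity for Sol and lamplighter groups}, Ann. of Math. 177 (2013).

\bibitem[FM]{FM} B. Farb, L. Mosher, \emph{On the asymptotic geometry of abelian-by-cyclic groups}, Acta Math. 184 (2000).

\bibitem[F]{F} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975).

\bibitem[HN]{HN} B. Helffer, J. Nourrigat, \emph{Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e}, Comm. Partial Differential Equations 4 (1979).

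\bibitem[KMX1]{KMX1} B. Kleiner, S. M\"uller, X. Xie, \emph{Pansu pullback and rigidity of mappings between Carnot groups}, arXiv:2004.09271.

\bibitem[KMX2]{KMX2} B. Kleiner, S. M\"uller, X. Xie, \emph{Sobolev mappings between nonrigid Carnot groups}, arXiv:2112.01866.

\bibitem[KR]{KR} A. Kor\'anyi, H. M. Reimann, \emph{Foundations for the theory of quasiconformal mappings on the Heisenberg group}, Adv. Math. 111 (1995).

\bibitem[LX]{LX} E. Le Donne, X. Xie, \emph{Rigidity of fiber-preserving quasisymmetric maps}, Rev. Mat. Iberoam. 32 (2016).

\bibitem[M]{M} C. C. Moore, \emph{The Mautner phenomenon for general unitary representations}, Pacific J. Math. 86 (1980).

\bibitem[MW]{MW} C. C. Moore, J. A. Wolf, \emph{Square integrable representations of nilpotent groups}, Trans. Amer. Math. Soc. 185 (1973).

\bibitem[OW]{OW} A. Ottazzi, B. Warhurst, \emph{Contact and 1-quasiconformal maps on Carnot groups}, J. Lie Theory 21 (2011).

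\bibitem[P]{P} P. Pansu, \emph{M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989).

\bibitem[Sa]{Sa} R. Sauer, \emph{Homological invariants and quasi-isometry}, Geom. Funct. Anal. 16 (2006).

\bibitem[Sh]{Sh} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004).

\bibitem[X1]{X1} X. Xie, \emph{Some examples of quasiisometries of nilpotent Lie groups}, arXiv:1308.3034.

\bibitem[X2]{X2} X. Xie, \emph{Quasiconformal maps on model filiform groups}, Michigan Math. J. 64 (2015).

\end{thebibliography}

\end{document}
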